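\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\sel}{\mathsf{select}}
\newcommand{\zero}{\mathsf{zero}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\res}{res}

\title{Constant-Depth Polynomial GCD from a Single Resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews and Wigderson proved that, in zero or large characteristic, the GCD and LCM of two univariate polynomials can be computed piecewise by arithmetic circuits of constant depth and polynomial size. Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi, and Saraf shortened part of the argument and extended the theorem to all polynomially large fields. We give a simpler, self-contained proof that covers both results and applies to any number of polynomials.

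The proof studies one resultant depending on a parameter $t$. Its expansion at $t=0$ comes from a geometric series, and its leading coefficient in $t$ displays the GCD and a cofactor with the correct multiplicities. The resulting circuit performs two rounds of polynomial multiplication and then takes leading coefficients. It needs no theory of symmetric functions, no squarefree decomposition, and no polynomial division.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Euclid's algorithm finds the greatest common divisor of two polynomials through a long chain of dependent divisions. For four decades, the best way to parallelize this task went through linear algebra. The determinant has circuits of polynomial size and depth $O(\log^2 n)$ \cite{Csanky76}, and Borodin, von zur Gathen, and Hopcroft \cite{BGH82} obtained the same bounds for the GCD. A general determinant routine cannot bring the depth down to a constant, because the determinant is not in $\AC^0_\F$, the class of problems with arithmetic circuits of constant depth and polynomial size \cite{LST21}.

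Andrews and Wigderson \cite{AW24} showed that the GCD is nevertheless in $\AC^0_\F$, once circuits may branch on zero tests. Their proof uses Newton's identities, in both directions, to compute symmetric functions of the unknown roots. On this base they build exact division, roots of perfect powers, a \emph{filter} that separates the roots of one polynomial according to whether another vanishes there, a threshold operation on multiplicities, and the squarefree decomposition. The GCD is assembled from these pieces.

The simplest previous treatment we know is that of Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi, and Saraf \cite{BKR26}. They observed that filtering the pencil $f+zg$ takes care of multiplicities, so that the GCD is the quotient of the pencil by one filtered polynomial. To filter in arbitrary characteristic, they prove a constant-depth version of the fundamental theorem of symmetric polynomials, building on \cite{BJ19,BKR25}. Further work has treated uniform Boolean circuits for the GCD \cite{AGS26} and approximate circuits of near-linear size \cite{AKR25}.

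The proofs in \cite{AW24} and \cite{BKR26} both develop a general method for symmetric functions of roots, use it to filter, and then divide. Can one write down the GCD directly?

\subsection{Our Results}

We answer this with an explicit formula, which yields a new proof of the main theorem of \cite{AW24}.

\begin{theorem}[see Theorem~\ref{thm:two}]\label{thm:intro}
Over any field $\F$ with at least $d+2$ elements, the GCD and LCM of two nonzero polynomials of degree at most $d$ can be computed piecewise in $\AC^0_\F$.
\end{theorem}

This includes the fields of characteristic zero or greater than $2d$ treated in \cite{AW24}, and the polynomially large fields treated in \cite{BKR26}. Our circuits are defined over $\F$ itself. The inputs need not be monic, and their exact degrees need not be known. The same proof handles more inputs.

\begin{theorem}[see Theorem~\ref{thm:many}]
Over any field $\F$ with more than $md$ elements, the GCD and LCM of $m$ nonzero polynomials of degree at most $d$ can be computed piecewise in $\AC^0_\F$.
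\end{theorem}

The corresponding statements in \cite{AW24} assume characteristic zero, or characteristic greater than $md$ for the GCD and $m^2d$ for the LCM. That paper also solves other problems, such as inverting Sylvester matrices, which we do not revisit. No result from the papers above is used in our proofs.

\subsection{Our Techniques and Their Origins}

Let $f,g$ be the inputs and let $h=\gcd(f,g)$. Fix a monic polynomial $P$ of degree $d+2$ with distinct, known roots in $\F$. With new variables $t,y,w,z$, put
\[
A=P(x)+t\,(y-x)+t^2\,(w-x)f(x),\qquad B=zf(x)+g(x),\qquad R=\res_x(A,B).
\]
A resultant is a product over the roots of either argument, and the proof consists of using both products.

\emph{The roots of $A$ compute $R$.} At $t=0$ they are the known roots of $P$. Expanding $1/A$ as a geometric series gives a closed formula for the value of $B$ at each root of $A$, as a power series in $t$ (Lemma~\ref{lem:expand}).

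\emph{The roots of $B$ reveal the GCD.} Such a root $\sigma$ contributes the factor $A(\sigma)$ to $R$. If $\sigma$ comes from $h$, the $t^2$ term of this factor vanishes, and its leading coefficient in $t$ is $y-\sigma$. If $\sigma$ comes from $B/h$, the leading coefficient is a nonzero multiple of $w-\sigma$. Writing $\lc$ for the leading coefficient, this leads to
\begin{equation}\label{eq:intro}
\lc_z\lc_t R=c\cdot h(y)\cdot (f/h)(w)
\end{equation}
for a nonzero scalar $c$ (Lemma~\ref{lem:lead}). The first factor is the GCD, and the second factor times $g$ is the LCM up to a scalar.

The ingredients have clear precedents. The pencil $B$, and the observation that it accounts for multiplicities, are due to \cite{BKR26}. Marking roots by a factor such as $(w-x)f(x)$ and looking for the last nonzero coefficient is the idea behind the filter of \cite{AW24}. Reading solutions from an extreme coefficient of a perturbed resultant is a theme of classical elimination theory, and underlies Canny's generalized characteristic polynomial \cite{Canny90}. Lifting the roots of a fixed split polynomial to power series is the method of Bl\"aser and Jindal \cite{BJ19}. Lemma~\ref{lem:expand} is the classical residue form of Lagrange inversion. A closely related formula of Furstenberg \cite{Fur67} was applied to constant-depth circuits in \cite{BKR25,BKR26}.

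Our contribution is the choice of $A$, and with it \eqref{eq:intro}. The one parameter $t$ both lifts the known roots and sorts the unknown ones. Since the answer appears as a coefficient, there is no separate filtering stage and nothing to divide out. Since we need only one product over roots, we need no general theorem about symmetric functions. The saving persists in characteristic zero, where one could combine the pencil of \cite{BKR26} with the tools of \cite{AW24}. That route still requires both directions of Newton's identities, the filter, and exact division.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and proves two standard facts about it. Sections~\ref{sec:expand} and~\ref{sec:lead} each prove one algebraic lemma. Section~\ref{sec:gcd} turns these lemmas into circuits, and Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

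\subsection{Notation}

GCDs and LCMs are monic, and a prime denotes the derivative in $x$. For a nonzero polynomial $H$ and a variable $\xi$, let $\lc_\xi H$ be the coefficient of the highest power of $\xi$ in $H$. It is a polynomial in the other variables. Over an integral domain, $\lc_\xi$ is multiplicative.

\subsection{Arithmetic Circuits}

The GCD is not a rational function of the input coefficients, so some branching is required. We use the model of \cite{AW24}.

\begin{definition}
A \emph{piecewise arithmetic circuit} over $\F$ is built from inputs and constants in $\F$ using division gates and unbounded fan-in $+$, $\times$, and $\sel$ gates. A $\sel$ gate returns its first nonzero argument, or $0$ if it has none. No input may cause a division by zero. A problem is solved \emph{piecewise in $\AC^0_\F$} if it has such circuits with polynomially many wires and constant depth.
\end{definition}

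A polynomial in a constant number of variables is represented by its list of coefficients, padded with zeros up to a known degree bound. To \emph{compute} a polynomial is to compute this list. Any fixed affine map on such lists has constant depth and polynomial size.

\subsection{Known $\AC^0_\F$ Algorithms}

We need only two subroutines. The first is iterated multiplication by interpolation, a technique usually credited to Ben-Or.

\begin{lemma}\label{lem:product}
Fix a positive integer $c$. Let $n\ge2$ and $|\F|>n$. The product of at most $n^c$ polynomials in $c$ variables, each of degree at most $n^c$, can be computed in size $n^{O(1)}$ and depth $O(1)$ using only $+$ and $\times$ gates.
\end{lemma}

\begin{proof}
The product has degree at most $n^{2c}$. If $|\F|>n^{2c}$, evaluate the factors on a grid with $n^{2c}+1$ points per axis, multiply pointwise, and interpolate. Evaluation and interpolation are fixed linear maps.

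The remaining case serves only to avoid extending a finite field. We may assume $n\ge4$, as otherwise the problem has constant size. Put $r=\lfloor\sqrt n\rfloor$, so that $r^4>n$. Multiply along a tree of fan-in $r$ and depth at most $4c$. At each node, write every exponent as $e=\sum_{\ell<8c}e_\ell r^\ell$ in base $r$, and for each variable $\xi$ replace $\xi^e$ by $\prod_\ell \xi_\ell^{e_\ell}$. The product of the at most $r$ resulting polynomials has $8c^2$ variables and degree less than $r^2\le n$ in each, so the first method computes it with $n$ points per axis. Then substitute $\xi_\ell=\xi^{r^\ell}$, which is a linear map on coefficients.
\end{proof}

The second subroutine is the only place where we branch or divide.

\begin{lemma}\label{lem:lc}
Given a nonzero polynomial $H$ in a constant number of variables, $\lc_\xi H$ can be computed piecewise in $\AC^0_\F$. If $H$ is univariate, so can the monic scalar multiple of $H$.
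\end{lemma}

\begin{proof}
For $a\in\F$, the value $\zero(a):=1-a/\sel(a,1)$ is $1$ if $a=0$ and $0$ otherwise. For a polynomial $G$, let $\zero(G)$ be the product of these values over its coefficients. If $H=\sum_{k=0}^e H_k\xi^k$, then
\[
\lc_\xi H=\sum_{k=0}^e H_k\prod_{\ell>k}\zero(H_\ell).
\]
To make a univariate $H$ monic, divide each coefficient by $\sel(H_e,\ldots,H_0,1)$. None of these denominators is ever zero.
\end{proof}

\section{Expanding Around Known Roots}\label{sec:expand}

In this section we evaluate a polynomial at the roots of a perturbation of
\[
P(x):=\prod_{i=1}^N(x-a_i),
\]
where $a_1,\ldots,a_N\in\F$ are distinct. Let $D$ be an integral domain containing $\F$, and let $L_i:=D((x-a_i))$ be the ring of formal Laurent series in $x-a_i$. Each $x-a_j$ is a unit of $L_i$, and hence so is $P$. The \emph{residue} $\rho_i\colon L_i[[t]]\to D[[t]]$ extracts the coefficient of $(x-a_i)^{-1}$ from the coefficient of each power of $t$.

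\begin{lemma}\label{lem:expand}
Let $A\in D[t][x]$ be monic of degree $N$ in $x$, with $A\equiv P\pmod t$. Then $A=\prod_{i=1}^N(x-\alpha_i)$ for power series $\alpha_i\in D[[t]]$ with $\alpha_i\equiv a_i\pmod t$. For every $B\in D[x]$,
\begin{equation}\label{eq:expand}
B(\alpha_i)=\sum_{k\ge0}\rho_i\!\left(\frac{B\,A'\,(P-A)^k}{P^{k+1}}\right),
\end{equation}
and the $k$th summand is divisible by $t^k$.
\end{lemma}

\begin{proof}
The first claim is Hensel lifting. Suppose $\alpha\equiv a_i\pmod t$ is a root of $A$ modulo $t^k$, with $k\ge1$. Since $A'(\alpha)\equiv P'(a_i)\ne0\pmod t$, Taylor expansion shows that $\alpha-A(\alpha)/P'(a_i)$ is a root modulo $t^{k+1}$. Starting from $a_i$, this process converges to a root $\alpha_i$. These $N$ roots are distinct and lie in the domain $D[[t]]$, so they give the factorization of $A$.

Both $P-A$ and $\alpha_j-a_j$ are divisible by $t$. This gives the last claim, as well as the geometric series
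\[
\frac1A=\sum_{k\ge0}\frac{(P-A)^k}{P^{k+1}},
\qquad
\frac1{x-\alpha_j}=\sum_{k\ge0}\frac{(\alpha_j-a_j)^k}{(x-a_j)^{k+1}}
\]
in $L_i[[t]]$. By the first series, the right side of \eqref{eq:expand} is
\[
\rho_i\!\left(\frac{BA'}{A}\right)=\sum_{j=1}^N\rho_i\!\left(\frac{B}{x-\alpha_j}\right).
\]
Now use the second series. For $j\ne i$ it contains no negative power of $x-a_i$, so the residue is zero. For $j=i$, write $B=\sum_k b_k(x-a_i)^k$. The residue is then $\sum_k b_k(\alpha_i-a_i)^k=B(\alpha_i)$.
\end{proof}

\section{The GCD as a Leading Coefficient}\label{sec:lead}

We now prove \eqref{eq:intro}, for any number of inputs. Let $f_1,\ldots,f_m\in\F[x]$ be nonzero of degree at most $d$, and let $h$ be their GCD. Take $N=d+2$ and $D=\F[y,w,z]$, and define
\begin{equation}\label{eq:AB}
A:=P(x)+t\,(y-x)+t^2\,(w-x)f_1(x),
\qquad
B:=\sum_{j=1}^m z^{m-j}f_j(x).
\end{equation}
The polynomial $A$ is monic of degree $N$ in $x$ and equals $P$ at $t=0$, so Lemma~\ref{lem:expand} provides its roots $\alpha_1,\ldots,\alpha_N$. Put
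\[
R:=\prod_{i=1}^N B(\alpha_i)\in D[[t]].
\]
This is the resultant of $A$ and $B$, although we will use nothing beyond its definition.

\begin{lemma}\label{lem:lead}
The series $R$ is a nonzero polynomial of degree at most $2d$ in $t$, and for some nonzero $c\in\F$,
\[
\lc_z\lc_t R=c\cdot h(y)\cdot(f_1/h)(w).
\]
\end{lemma}

\begin{proof}
Let $\K$ be the algebraic closure of $\F(z)$. Factor $B=b\prod_\sigma(x-\sigma)$ over $\K$, where $b\ne0$ and $\sigma$ runs over the at most $d$ roots of $B$, with multiplicity. In $\K[y,w][[t]]$ we have
\[
R=b^N\prod_\sigma\prod_i(\alpha_i-\sigma)
=\pm b^N\prod_\sigma A(\sigma)
=\pm b^N\prod_\sigma\Big(P(\sigma)+t\,(y-\sigma)+t^2\,(w-\sigma)f_1(\sigma)\Big).
\]
This proves the first claim.

Write $u_j=f_j/h$ and $U(x)=\sum_j z^{m-j}u_j(x)$. Then $B=hU$, so the multiset of roots of $B$ is the roots of $h$ together with the roots of $U$.
\begin{itemize}
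\item If $h(\sigma)=0$, then $f_1(\sigma)=0$, and so $\lc_tA(\sigma)=y-\sigma$.
\item If $U(\sigma)=0$, then $f_1(\sigma)\neq0$. Otherwise $\sigma$ would be algebraic over $\F$, making $z$ transcendental over $\F(\sigma)$. The equation $\sum_j z^{m-j}u_j(\sigma)=0$ would then force every $u_j(\sigma)$ to vanish, whereas $\gcd(u_1,\ldots,u_m)=1$. So $\lc_tA(\sigma)=(w-\sigma)f_1(\sigma)$.
\end{itemize}
Multiplying these leading coefficients gives
\[
\lc_tR=\kappa\cdot h(y)\,U(w)
\]
for a nonzero $\kappa\in\K$. Both $\lc_tR$ and $h(y)U(w)$ lie in $\F[y,w,z]$, so comparing a nonzero coefficient in $y,w$ shows that $\kappa=p/q$ with $p,q\in\F[z]$. Finally, apply $\lc_z$ to the identity $q\cdot\lc_tR=p\cdot h(y)U(w)$, and use $\lc_zU=u_1$.
\end{proof}

For example, take $f_1=x^2$ and $f_2=x$, so that $N=4$. The roots of $B=zx^2+x$ are $0$ and $-1/z$. Hence $\lc_tR=z^4\cdot y\cdot(w+1/z)z^{-2}$ and $\lc_z\lc_tR=yw$. The double root of $f_1$ has been shared correctly between the GCD and the cofactor.

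\section{Greatest Common Divisor and Least Common Multiple}\label{sec:gcd}

Together, the two lemmas describe a circuit.

\begin{proposition}\label{prop:circuit}
Let $n\ge2$, $|\F|>n$, $m\le n$, and $d<n$. Given nonzero $f_1,\ldots,f_m\in\F[x]$ of degree at most $d$, their GCD $h$ and a nonzero scalar multiple of $f_1/h$ can be computed piecewise in size $n^{O(1)}$ and depth $O(1)$.
\end{proposition}

\begin{proof}
Since $|\F|\ge d+2$, we can fix distinct $a_1,\ldots,a_N\in\F$ with $N=d+2$. The coefficients of the polynomials $A$ and $B$ in \eqref{eq:AB}, and those of $A'$ and $P-A$, are affine functions of the input. The circuit continues in four steps. Every polynomial that appears has at most five variables and degree $n^{O(1)}$.
\begin{enumerate}
\item For $0\le k\le2d$, compute $H_k:=BA'(P-A)^k$ by Lemma~\ref{lem:product}.

\item For $1\le i\le N$, compute $T_i:=\sum_{k=0}^{2d}\rho_i(H_k/P^{k+1})$. This is a fixed linear map. Indeed, if $H_k=\sum_eH_{k,e}x^e$ with $H_{k,e}\in\F[t,y,w,z]$, then
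\[
T_i=\sum_{k,e}\rho_i\!\left(x^e/P^{k+1}\right)H_{k,e},
\]
and each $\rho_i(x^e/P^{k+1})$ is an element of $\F$ that does not depend on the input.

\item Compute $T_1\cdots T_N$ by Lemma~\ref{lem:product}, and discard the terms of degree greater than $2d$ in $t$. By Lemma~\ref{lem:expand}, $T_i\equiv B(\alpha_i)\pmod{t^{2d+1}}$. By Lemma~\ref{lem:lead}, $\deg_tR\le2d$. The result is therefore exactly $R$.

\item Using Lemma~\ref{lem:lc}, compute $S:=\lc_z\lc_tR$, and then $\lc_wS$ and $\lc_yS$. By Lemma~\ref{lem:lead}, the last two are nonzero scalar multiples of $h(y)$ and $(f_1/h)(w)$, respectively. Make the first one monic, and output both.
\end{enumerate}
Each step has size $n^{O(1)}$ and depth $O(1)$.
\end{proof}

The construction is explicit. Its constants are evaluation and interpolation weights, the coefficients of $P$ and $P'$, and the residues in Step~2. All of them are obtained from the chosen points of $\F$ with polynomially many field operations.

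\subsection{Two Polynomials}

We can now prove Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:two}
Let $d\ge1$ and let $\F$ be a field with at least $d+2$ elements, for instance any field of characteristic zero or greater than $2d$. Given the coefficients of nonzero $f,g\in\F[x]$ of degree at most $d$, the coefficients of $\gcd(f,g)$ and $\lcm(f,g)$ can be computed piecewise in $\AC^0_\F$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:circuit} with $n=d+1$ yields $h=\gcd(f,g)$ and a nonzero scalar multiple of $f/h$. Multiplying the latter by $g$ and making the product monic gives $\lcm(f,g)$.
\end{proof}

\subsection{Multiple Polynomials}

For more inputs, we use the standard reduction from the LCM to the GCD, as in \cite{AW24}. The cofactor again makes division unnecessary.

\begin{theorem}\label{thm:many}
Let $m\ge2$, $d\ge1$, and $|\F|>md$. Given the coefficients of nonzero $f_1,\ldots,f_m\in\F[x]$ of degree at most $d$, the coefficients of their GCD and LCM can be computed piecewise in size $(md)^{O(1)}$ and depth $O(1)$.
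\end{theorem}

\begin{proof}
Take $n=md$. Proposition~\ref{prop:circuit} gives the GCD. For the LCM, use Lemma~\ref{lem:product} to compute $g_j:=\prod_{\ell\ne j}f_\ell$ for each $j$. These polynomials have degree less than $n$, so Proposition~\ref{prop:circuit} gives a nonzero scalar multiple of $g_1/\gcd(g_1,\ldots,g_m)$. Multiply it by $f_1$ and make the product monic. If an irreducible polynomial has multiplicity $e_j$ in $f_j$, and $e=\sum_je_j$, then its multiplicity in the output is $e-\min_j(e-e_j)=\max_je_j$. So the output is the LCM.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

We obtained the GCD from one resultant, by computing it from the roots of one argument and interpreting it through the roots of the other. There are limits to what any constant-depth method can recover from the Euclidean algorithm: in characteristic zero, the full sequence of remainders cannot be computed piecewise in $\AC^0_\F$ \cite{Ferman26}.

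Two questions seem natural. First, Andrews and Wigderson can apply an arbitrary function to the multiplicities of the roots, and Lemma~\ref{lem:lead} realizes only the minimum and the associated difference. Which other functions arise as leading coefficients for a suitable choice of $A$ and $B$? Second, we have made no attempt to keep the exponent in the size bound small. Can a formula like \eqref{eq:intro} help to compute the GCD in near-linear size and polylogarithmic depth, a goal reached in \cite{AKR25} in the sense of border complexity?

\begin{thebibliography}{BGH82}

\bibitem[AGS26]{AGS26}
R.~Andrews, A.~Garg, and \'E.~Schost.
Hilbert's Nullstellensatz is in the counting hierarchy.
FOCS 2026. arXiv:2602.17904.

\bibitem[AKR25]{AKR25}
R.~Andrews, M.~Kumar, and S.~S.~Rai.
Modular composition \& polynomial GCD in the border of small, shallow circuits.
arXiv:2511.05035, 2025.

\bibitem[AW24]{AW24}
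R.~Andrews and A.~Wigderson.
Constant-depth arithmetic circuits for linear algebra problems.
FOCS 2024. arXiv:2404.10839, revised September 2025.

\bibitem[BGH82]{BGH82}
A.~Borodin, J.~von zur Gathen, and J.~Hopcroft.
Fast parallel matrix and GCD computations.
\emph{Information and Control} 52(3):241--256, 1982.

\bibitem[BJ19]{BJ19}
M.~Bl\"aser and G.~Jindal.
On the complexity of symmetric polynomials.
ITCS 2019.

\bibitem[BKR$^+$25]{BKR25}
S.~Bhattacharjee, M.~Kumar, S.~S.~Rai, V.~Ramanathan, R.~Saptharishi, and S.~Saraf.
Closure under factoring from a result of Furstenberg.
Preprint, 2025.

\bibitem[BKR$^+$26]{BKR26}
S.~Bhattacharjee, M.~Kumar, S.~S.~Rai, V.~Ramanathan, R.~Saptharishi, and S.~Saraf.
Constant-depth circuits for polynomial GCD over any characteristic.
CCC 2026, LIPIcs 383, article 16. arXiv:2506.23220.

\bibitem[Can90]{Canny90}
J.~Canny.
Generalised characteristic polynomials.
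\emph{Journal of Symbolic Computation} 9(3):241--250, 1990.

\bibitem[Csa76]{Csanky76}
L.~Csanky.
Fast parallel matrix inversion algorithms.
\emph{SIAM Journal on Computing} 5(4):618--623, 1976.

\bibitem[Fer26]{Ferman26}
A.~Ferman.
The complete extended Euclidean scheme is not in piecewise arithmetic $\mathrm{AC}^0$.
arXiv:2608.01987, 2026. The paper reports that Andrews and Wigderson obtained its main result independently.

\bibitem[Fur67]{Fur67}
H.~Furstenberg.
Algebraic functions over finite fields.
\emph{Journal of Algebra} 7(2):271--277, 1967.

\bibitem[LST21]{LST21}
N.~Limaye, S.~Srinivasan, and S.~Tavenas.
Superpolynomial lower bounds against low-depth algebraic circuits.
FOCS 2021.

\end{thebibliography}

\end{document}
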